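\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\gh}{\gamma^{\mathrm{hol}}}

\title{Localization of Proper Learning:\\ Minimax Rates for Every VC Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learning algorithm is proper if it always returns a member of the given class $\F$. The VC dimension $d$ determines the minimax risk of unrestricted algorithms, but not that of proper ones. In this paper we find the minimax risk of proper learning, up to universal constants, for every VC class, every sample size $n\ge d$ and every level of the optimal risk. In the realizable case it equals $(d+\gh(n))/n$, where $\gh$ is a fixed point of a local entropy taken around centers that lie outside the class. As a consequence, proper learning is statistically equivalent to refuting realizability. In the agnostic case exactly one more term appears: the expected amount by which the minimal training error underestimates the optimal risk. A single algorithm attains these rates at all noise levels.
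\end{abstract}

\section{Introduction}
Statistical learning theory began with the problem of selecting a good classifier from a given class $\F$ \cite{VC71}. Algorithms that make such a selection are now called \emph{proper}, and empirical risk minimization (ERM) is the basic example. When the output is allowed to leave the class, the optimal rates are known. If $\F$ has VC dimension $d$ and its best member has risk $\tau$, the minimax excess risk is of order $\sqrt{\tau d/n}+d/n$. This was proved by Hanneke \cite{Hanneke16} for $\tau=0$, and by Mathiasen, Qian, and Zhivotovskiy \cite{MQZ26} in general.

The original selection problem is less well understood, because its difficulty is not a function of $d$. Zhivotovskiy and Hanneke \cite{ZH16} asked for the complexity measure that gives the right rate for each individual class. They bounded the risk of ERM by a fixed point of the local empirical entropy, and proved a matching minimax lower bound under moderate bounded noise and a regularity condition. They singled out two situations that their lower bound does not cover: the nearly noiseless case, where ERM can be suboptimal, and the misspecified case.

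In both situations properness has a price that depends on the class. In the realizable case, Bousquet, Hanneke, Moran, and Zhivotovskiy \cite{BHMZ20} related this price to the dual Helly number $k$. For large $n$ their bounds place the optimal proper risk between $(d+\log k)/n$ and $dk^2\log k/n$. No improvement of these bounds can close the gap for all classes, since classes with the same $d$ and $k$ can have different rates (Section~\ref{sec:examples}). In the agnostic case, Hanneke, Larsen, and Zhivotovskiy \cite{HLZ24} constructed classes on which every proper algorithm loses a factor $\sqrt{\log(1/\tau)}$.

Our aim is to determine the optimal proper rate for every class. We prove that the minimax excess risk of proper algorithms, over the distributions with optimal risk at most $\tau$, is of order
\[
\frac{d+\gh(n)+\beta(n,\tau)}{n}.
\]
Here $\gh(n)$ depends only on the risks of classifiers and the pairwise overlaps of their error sets. The term $\beta(n,\tau)$ is the worst-case optimism of the minimal number of training errors, and it vanishes for $\tau=0$. The upper bounds rest on one observation: bagging produces a \emph{convex} set of distributions which contains the true one, and every member of this set is close to the class. The minimax theorem then gives a mixture of classifiers that is good for all of them. The remaining sections are as follows.
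\begin{itemize}
\item Section~\ref{sec:notation} fixes the notation and states the known results that we use.
\item Section~\ref{sec:prelim} collects elementary tools.
\item Section~\ref{sec:upper} defines $\gh$ and proves the upper bound in the realizable case.
\item Section~\ref{sec:lower} proves the matching lower bound and the equivalence with refutation.
\item Section~\ref{sec:agnostic} gives a bound valid for each distribution, without any noise assumption, and shows that it is minimax optimal for every $\tau$.
\item Section~\ref{sec:examples} evaluates $\gh$ for specific classes, and Section~\ref{sec:discussion} discusses related work and open problems.
\end{itemize}
The proofs of three technical lemmas are in the appendix.

\section{Notation and Previous Results}\label{sec:notation}
Let $\Z=\X\times\{-1,1\}$, and let $\F$ be a class of at least three classifiers $\X\to\{-1,1\}$ with VC dimension $d<\infty$. The \emph{error set} of $f$ is $A_f=\{(x,y):f(x)\ne y\}$. The family $\{A_f:f\in\F\}$ also has VC dimension $d$. For a finite measure $\mu$ on $\Z$ we write $|\mu|=\mu(\Z)$ and
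\[
V(\mu)=\inf_{f\in\F}\mu(A_f).
\]
Under a distribution $P$ the risk of $f$ is $R(f)=P(A_f)$, and $V(P)$ is the optimal risk. We identify a finite sample $T$ with its counting measure, so that $V(T)$ is the minimal number of training errors. A sample or a distribution is \emph{realizable} if $V$ vanishes on it. We put $\log x=\ln\max(x,e)$. The symbols $\lesssim$, $\gtrsim$, $\simeq$ hide universal constants, and $c,C$ denote positive universal constants that may change from line to line.

Let $\bar\F$ be the closure of $\F$ in the product topology. We assume that each element of $\bar\F$ is the pointwise limit of a sequence from $\F$, and that the maps and events considered below are measurable. Both assumptions hold automatically when $\X$ is countable. The first also holds for every closed class, and it is used only in the upper bounds.

As in \cite{BHMZ20}, a \emph{proper learner} is a possibly randomized map from samples to $\F$. Its output on $n$ i.i.d.\ observations from $P$ is denoted by $\hat f$. For $\tau\in[0,1]$ we study
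\[
\M_n(\tau)=\inf_{\hat f\ \mathrm{proper}}\ \sup_{P:\,V(P)\le\tau}\bigl(\E R(\hat f)-V(P)\bigr).
\]
We also let $\varepsilon_n(\delta)$ be the infimum of all $\varepsilon$ for which some proper learner satisfies $\Prob(R(\hat f)>\varepsilon)\le\delta$ under every realizable $P$. The classical lower bounds \cite{BEHW89,EHKV89}, \cite[Chapter 14]{DGL96} hold for all learners. They give, for $\delta\le1/100$,
\begin{equation}\label{eq:classical}
\M_n(\tau)\gtrsim\sqrt{\frac{\tau d}{n}}+\frac dn\quad(n\ge d),\qquad
\varepsilon_n(\delta)\gtrsim\frac{d+\log\frac1\delta}{n}\quad\bigl(n\ge d+\log\tfrac1\delta\bigr).
\end{equation}
For $d=1$ the constructions use two classifiers that agree at one point and disagree at another. Such a pair exists because $|\F|\ge3$.

We rely on two further results. The first controls the joint error of two independently trained classifiers. It continues the work of Simon \cite{Simon15} and of Aden-Ali, H{\o}gsgaard, Larsen, and Zhivotovskiy \cite{AHLZ24}.

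\begin{theorem}[Rawal and Zhivotovskiy {\cite[Proposition 2.2]{RZ26}}]\label{thm:RZ}
Let $\mathcal C$ be a family of VC dimension at most $d$ on a probability space $(\Omega,P)$. Let $A:\Omega^k\to\mathcal C$ satisfy $A(T)\cap T=\emptyset$ for all $T$. If $T,T'\sim P^k$ are independent, then for every integer $q\ge1$,
\[
\bigl\|P(A(T)\cap A(T'))\bigr\|_{L_q}\le C_0\,\frac{d+q}{k},\qquad C_0=62400.
\]
\end{theorem}

The second is Sudakov minoration for Bernoulli processes, specialized to indicator vectors. Throughout, $\sigma_i$ are independent Rademacher variables.

\begin{theorem}[Talagrand {\cite[Chapter 5]{Talagrand14}}]\label{thm:sudakov}
There is a universal constant $L$ with the following property. If $\mathcal N$ is a family of subsets of a finite set and $|a\triangle a'|\ge D$ for all distinct $a,a'\in\mathcal N$, then
\[
\E\max_{a\in\mathcal N}\sum_{i\in a}\sigma_i\ge\frac1L\min\bigl(\sqrt{D\ln|\mathcal N|},\,D\bigr).
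\]
\end{theorem}

\section{Preliminaries from Empirical Processes}\label{sec:prelim}
The \emph{Poisson sample} $\Pi_\mu$ consists of a Poisson$(|\mu|)$ number of independent points with law $\mu/|\mu|$. It misses a set $A$ with probability $e^{-\mu(A)}$. If each point is kept independently with probability $\theta$, the kept and the discarded points form independent copies of $\Pi_{\theta\mu}$ and $\Pi_{(1-\theta)\mu}$. Our first lemma converts a Poisson sample into a sample of fixed size.

\begin{lemma}[Dilution]\label{lem:dilution}
Let $N$ be an integer and $0<|\mu|\le N$. There is a distribution $\tilde P$ such that
\[
NV(\tilde P)\ge\Bigl(1-\frac{|\mu|}{2N}\Bigr)V(\mu)
\quad\text{and}\quad
\Prob_{T\sim\tilde P^N}\bigl(V(T)=0\bigr)\ge\tfrac12\Prob\bigl(V(\Pi_\mu)=0\bigr).
\]
\end{lemma}
\begin{proof}
Fix $x_0\in\X$. For one of the two labels $y_0$, the sample $\Pi_\mu$ together with $z_0=(x_0,y_0)$ is realizable with probability at least $\frac12\Prob(V(\Pi_\mu)=0)$. Write $\Pi_\mu$ as a union of $N$ independent copies of $\Pi_{\mu/N}$. From each copy take a uniformly random point, or $z_0$ if the copy is empty. The chosen points are i.i.d.\ with law $\tilde P=(1-e^{-s})\mu/|\mu|+e^{-s}\delta_{z_0}$, where $s=|\mu|/N$. Finally, $1-e^{-s}\ge s(1-s/2)$.
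\end{proof}

The next lemma is a one-sided form of Lindeberg's replacement argument for soft maxima (see Chatterjee \cite{Chatterjee05}). It has no error term.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $\xi,\zeta$ be bounded centered random variables with $\E\xi^2e^{|\xi|}\le\E\zeta^2e^{-|\zeta|}$, and let $\xi_i,\zeta_i$ be independent copies of them. For any finite list of sets $a_j\subseteq\{1,\dots,N\}$ and weights $w_j>0$,
\[
\E\ln\sum_jw_j\exp\Bigl(\sum_{i\in a_j}\xi_i\Bigr)\le\E\ln\sum_jw_j\exp\Bigl(\sum_{i\in a_j}\zeta_i\Bigr).
\]
\end{lemma}
\begin{proof}
We replace the variables one at a time. With the others fixed, the logarithm depends on the $i$th variable $u$ as $\mathrm{const}+pu+\psi(u)$, where $p\in[0,1]$ and $\psi(u)=\ln(1-p+pe^u)-pu$. We have $\psi(0)=\psi'(0)=0$, $\psi''(0)=p(1-p)$ and $|\psi'''|\le\psi''$. Hence
\[
\tfrac12p(1-p)u^2e^{-|u|}\le\psi(u)\le\tfrac12p(1-p)u^2e^{|u|},
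\]
and so $\E\psi(\xi)\le\E\psi(\zeta)$.
\end{proof}

We also record a consequence of Jensen's inequality. If $\Prob_1$ is obtained by conditioning $\Prob_0$ on an event of probability at least $e^{-\ell}$, then every bounded random variable $G$ satisfies
\begin{equation}\label{eq:conditioning}
\E_1G\le\ell+\ln\E_0e^{G}.
\end{equation}

\section{Local Entropy around Hollow Centers}\label{sec:upper}
In what follows $Q$ always denotes a finitely supported distribution on $\F$.

\begin{definition}\label{def:gamma}
The \emph{overlap energy} of $Q$ under a finite measure $\mu$ is
\[
J(\mu,Q)=\ln\E_{f,g\sim Q}\exp\bigl(\mu(A_f\cap A_g)\bigr),
\]
where $f$ and $g$ are independent. The \emph{hollow fixed point} of $\F$ is
\[
\gh(n)=\sup\bigl\{V(\mu):\ |\mu|\le n,\ \ J(\mu,Q)\le\tfrac12V(\mu)\text{ for some }Q\bigr\}.
\]
\end{definition}

The function $\gh$ is nondecreasing, and $0\le\gh(n)\le n$. To see why it is a fixed point of a local entropy, think of $\mu$ as a weighted labeling of $n$ points. It is a center at distance $V(\mu)$ from the class. If $Q$ is supported on the sphere $\{f:\mu(A_f)=r\}$, then
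\[
J(\mu,Q)=r-H,\qquad H=-\ln\E_{f,g\sim Q}\exp\bigl(-\tfrac12\mu(A_f\triangle A_g)\bigr),
\]
and $H$ is a smoothed logarithm of a packing number. Thus Definition~\ref{def:gamma} balances the entropy of a sphere against its radius, as does the fixed point $\gamma^{\mathrm{loc}}_{1,1}(n)$ of \cite{ZH16}. The difference is that the center is required to be far from every member of $\F$.

\begin{example}
A \emph{hollow star} \cite{BHMZ20} is an unrealizable sample that becomes realizable when any one label is flipped. Take a hollow star of size $k\ge4$. Let $\mu$ put mass $\ln k$ on each of its points, and let $Q$ be uniform on $k$ classifiers realizing the flips. Then $V(\mu)=\ln k$ and $J(\mu,Q)\le\ln2$. Hence $\gh(n)\ge\ln k$ for $n\ge k\ln k$.
\end{example}

We can now state the main upper bound.

\begin{theorem}\label{thm:upper}
For every $n$ there is a proper learner such that, for every realizable $P$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
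\[
R(\hat f)\lesssim\frac{d+\gh(n)+\log\frac1\delta}{n}.
\]
In particular, $\E R(\hat f)\lesssim(d+\gh(n))/n$.
\end{theorem}

The proof uses $\gh$ only through the condition
\begin{equation}\label{eq:linear}
V(\mu)\le\kappa_0+\kappa_1J(\mu,Q)\quad\text{for all $Q$ and all finitely supported $\mu$ with $|\mu|\le n$},
\end{equation}
where $\kappa_0,\kappa_1\ge0$. By definition it holds with $\kappa_0=\gh(n)$ and $\kappa_1=2$.

The learner starts with bagging, which Larsen \cite{Larsen23} used for improper learning. For each finite realizable set $T\subseteq\Z$ fix a classifier $f_T\in\F$ that makes no errors on $T$. Given a realizable sample $S=(Z_1,\dots,Z_m)$ of even size, write $S_I=\{Z_i:i\in I\}$. Let $Q_S$ be the law of $f_{S_I}$, where $I$ is a uniformly random subset of $\{1,\dots,m\}$ of size $m/2$. The individual classifiers $f_{S_I}$ may have suboptimal risk, but the energy of $Q_S$ is always small.

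\begin{lemma}[Energy of bagging]\label{lem:bagging}
Let $P$ be realizable, $S\sim P^m$ and $\lambda=m/(16eC_0)$. Then $\E\exp J(\lambda P,Q_S)\le3e^d$.
\end{lemma}
\begin{proof}
Choose $f_j\in\F$ with $R(f_j)\le2^{-j}$, and let $\Omega$ consist of the points that lie in only finitely many sets $A_{f_j}$. Then $P(\Omega)=1$ and every finite subset of $\Omega$ is realizable. We work on $\Omega$.

Let $I,I'$ be independent, and let $O$ be the $P$-measure of the intersection of the error sets of $f_{S_I}$ and $f_{S_{I'}}$. We have to bound $\E e^{\lambda O}$. Put $k=|I\setminus I'|=|I'\setminus I|$, and condition on $I$, $I'$ and $S_{I\cap I'}$. The two error sets are then the values of one and the same map at two independent samples of size $k$, and each is disjoint from its sample. If $k\ge m/8$, then $\lambda C_0/k\le1/(2e)$, and Theorem~\ref{thm:RZ} bounds the conditional expectation of $e^{\lambda O}$ by
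\[
\sum_{q\ge0}(2e)^{-q}\frac{(d+q)^q}{q!}\le\sum_{q\ge0}(2e)^{-q}e^{d+q}=2e^d.
\]
The variable $k$ is hypergeometric with mean $m/4$, so Hoeffding's inequality gives $\Prob(k<m/8)\le e^{-m/16}$. This event contributes at most $e^{\lambda-m/16}\le1$.
\end{proof}

The key step replaces $Q$, whose \emph{overlaps} are small, by a mixture whose \emph{risk} is small. It does not require any knowledge of $P$.

\begin{lemma}[Projection]\label{lem:projection}
Assume \eqref{eq:linear} and let $0<\lambda\le n$. For every $Q$ there exist $K$ and $h_1,\dots,h_K\in\bar\F$ such that, simultaneously for all distributions $P$,
\begin{equation}\label{eq:projection}
\frac\lambda K\sum_{j=1}^KP(A_{h_j})\le\kappa_0+1+\kappa_1J(\lambda P,Q).
\end{equation}
\end{lemma}
\begin{proof}
Fix a finite set $\Z_0\subseteq\Z$. Let $P$ range over the distributions on $\Z_0$. Let $M$ range over the distributions on a finite subclass of $\F$ that represents all traces $A_f\cap\Z_0$. Consider
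\[
\Phi(M,P)=\lambda\,\E_{f\sim M}P(A_f)-\kappa_1J(\lambda P,Q).
\]
The energy is the logarithm of a sum of exponentials of affine functions of $P$, so it is convex in $P$. Hence $\Phi$ is continuous, linear in $M$ and concave in $P$. By \eqref{eq:linear} we have $\min_M\Phi(M,P)\le\kappa_0$ for each $P$. The minimax theorem yields a single $M$ with $\Phi(M,P)\le\kappa_0$ for all $P$ on $\Z_0$.

Next we sparsify $M$, following Moran and Yehudayoff \cite{MY16}. The sets $\{f:z\in A_f\}$, $z\in\Z$, form a family of VC dimension less than $2^{d+1}$ \cite{Assouad83}. By the uniform law of large numbers \cite{VC71} there are $h_1,\dots,h_K\in\F$, with $K$ depending only on $d$ and $\lambda$, such that
\[
\frac1K\sum_{j=1}^K\Ind[z\in A_{h_j}]\le M\{f:z\in A_f\}+\frac1\lambda\qquad\text{for all }z\in\Z_0.
\]
Therefore the set of tuples in $\bar\F^K$ that satisfy \eqref{eq:projection} for all $P$ on $\Z_0$ is nonempty. This set is closed, and it shrinks as $\Z_0$ grows. Since $\bar\F^K$ is compact, one tuple satisfies \eqref{eq:projection} for all finitely supported $P$.

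For a general $P$, take the finite partition generated by the sets $A_{h_j}$ and $A_f$, $f\in\operatorname{supp}Q$. Moving the mass of each cell to one of its points changes neither side of \eqref{eq:projection}.
\end{proof}

It remains to pass from a mixture on $\bar\F$ to one element of $\F$. This is a validation argument, which we defer to the appendix.

\begin{lemma}[Rounding]\label{lem:rounding}
There is a randomized procedure that receives $h_1,\dots,h_K\in\bar\F$ and $2m$ i.i.d.\ observations from $P$, and returns $f\in\F$ with the following property. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
R(f)\lesssim\frac1K\sum_{j=1}^KR(h_j)+\frac{\log\frac1\delta}{m}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $n\ge6$. Put $m=2\lfloor n/6\rfloor$, let $S$ consist of the first $m$ observations, and take $\lambda$ from Lemma~\ref{lem:bagging}. The learner applies Lemma~\ref{lem:projection} to $Q_S$. It then applies Lemma~\ref{lem:rounding} to the resulting tuple and the next $2m$ observations. By Lemma~\ref{lem:bagging} and Markov's inequality, $J(\lambda P,Q_S)\le d+\ln(6/\delta)$ with probability at least $1-\delta/2$. Thus, under \eqref{eq:linear}, with probability at least $1-\delta$,
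\begin{equation}\label{eq:general}
nR(\hat f)\lesssim\kappa_0+(1+\kappa_1)\bigl(d+\log\tfrac1\delta\bigr).
\end{equation}
Take $\kappa_0=\gh(n)$ and $\kappa_1=2$. The learner does not depend on $\delta$, so the bound in expectation follows by integration.
\end{proof}

\section{Minimax Lower Bound and Refutation}\label{sec:lower}
The bound of Theorem~\ref{thm:upper} cannot be improved for any class.

\begin{theorem}\label{thm:realizable}
For $n\ge d$ we have
\[
\M_n(0)\simeq\frac{d+\gh(n)}{n}.
\]
For $\delta\le1/100$ and $n\ge d+\log\frac1\delta$ we have
\[
\varepsilon_n(\delta)\simeq\frac{d+\gh(n)+\log\frac1\delta}{n}.
\]
\end{theorem}

In particular, the confidence enters additively, and it costs a proper learner no more than an unrestricted one. The proof has two steps. A measure of small energy often produces realizable samples, and this makes proper learning hard.

\begin{lemma}\label{lem:second}
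For all $\mu$ and $Q$ we have $\Prob(V(\Pi_\mu)=0)\ge e^{-J(\mu,Q)}$.
\end{lemma}
\begin{proof}
Let $W=\E_{f\sim Q}\,e^{\mu(A_f)}\Ind[\Pi_\mu(A_f)=0]$. Then $\E W=1$ and
\[
\E W^2=\E_{f,g\sim Q}\exp\bigl(\mu(A_f)+\mu(A_g)-\mu(A_f\cup A_g)\bigr)=e^{J(\mu,Q)}.
\]
By the Cauchy--Schwarz inequality, $\Prob(W>0)\ge(\E W)^2/\E W^2$.
\end{proof}

\begin{lemma}\label{lem:hard}
Suppose that $|\mu|\le n$, $v=V(\mu)\ge4$ and $\Prob(V(\Pi_\mu)=0)\ge e^{-v/2}$. Then for every proper learner there is a realizable distribution under which $R(\hat f)\ge v/(10^4n)$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Take $\tilde P$ from Lemma~\ref{lem:dilution} with $N=100n$, and draw $T\sim\tilde P^N$. Run the learner on $n$ points sampled uniformly from $T$ with replacement. At least $99n$ positions of $T$ are not sampled. Given the sampled positions, the points at the other positions are i.i.d.\ with law $\tilde P$ and independent of $\hat f$. Since $\hat f\in\F$, it errs on each of them with probability at least $V(\tilde P)\ge0.995\,v/N$. Hence
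\[
\Prob\bigl(T(A_{\hat f})\le v/100\bigr)\le e^{0.03v}\,\E e^{-3T(A_{\hat f})}\le\exp\bigl(0.03v-0.985(1-e^{-3})v\bigr)\le e^{-0.9v}.
\]
On the other hand, $T$ is realizable with probability at least $\frac12e^{-v/2}$. Conditionally on this event, the probability above is at most $2e^{-0.4v}\le\frac12$. So the uniform distribution on some realizable $T$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
The upper bounds are given by Theorem~\ref{thm:upper}. If $\gh(n)\le8$, the lower bounds follow from \eqref{eq:classical}. Otherwise choose $\mu$ as in Definition~\ref{def:gamma} with $V(\mu)\ge\gh(n)/2$, and combine Lemmas~\ref{lem:second} and~\ref{lem:hard} with \eqref{eq:classical}.
\end{proof}

Comparing the same lower bound with \eqref{eq:general} gives a convenient way to estimate $\gh$.

\begin{corollary}\label{cor:calculus}
If \eqref{eq:linear} holds, then $\gh(n)\lesssim\kappa_0+(1+\kappa_1)d$.
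\end{corollary}

It follows that $d+\gh(n)$ changes only by a constant factor if we restrict Definition~\ref{def:gamma} to finitely supported measures, or replace $\frac12$ in it by a smaller positive constant.

We now give an operational description of the rate. A sample \emph{refutes} the hypothesis that $P$ is realizable if no member of $\F$ fits it. Define
\[
\rho_n(u)=\sup\bigl\{V(P):\ \Prob_{T\sim P^n}(V(T)=0)\ge e^{-u}\bigr\}.
\]
This is the distance from the class beyond which $n$ observations refute realizability with confidence $1-e^{-u}$.

\begin{theorem}\label{thm:refutation}
For $d\le u\le n$ we have $\rho_n(u)\simeq(u+\gh(n))/n$. Consequently, in the ranges of Theorem~\ref{thm:realizable},
\[
\M_n(0)\simeq\rho_n(d)\qquad\text{and}\qquad\varepsilon_n(\delta)\simeq\rho_n\bigl(d+\log\tfrac1\delta\bigr).
\]
\end{theorem}
\begin{proof}
Let $P$ be admissible in the definition of $\rho_n(u)$, and put $\mu=nP/2$. The sample $\Pi_\mu$ has at most $n$ points with probability at least $1/2$, so it is realizable with probability at least $e^{-2u}$. If $V(\mu)\ge4u$, then Lemma~\ref{lem:hard} applies, and Theorem~\ref{thm:upper} gives $V(\mu)\lesssim d+\gh(n)$. This proves the upper bound.

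For the lower bound, take two classifiers that give the same label $y_0$ to a point $x_0$ and disagree at a point $x_1$. Put mass $p=u/(2n)$ on each of $(x_1,1)$ and $(x_1,-1)$, and the rest on $(x_0,y_0)$. Then $V(P)=p$, and the sample is realizable with probability at least $(1-p)^n\ge e^{-u}$. Thus $n\rho_n(u)\ge u/2$.

Finally, let $0<|\mu|\le n$, $J=J(\mu,Q)$ and $s=d/(d+4J)$. Jensen's inequality gives $J(s\mu,Q)\le sJ\le d/4$. By Lemma~\ref{lem:second} and Lemma~\ref{lem:dilution} with $N=n$, there is $\tilde P$ with $nV(\tilde P)\ge sV(\mu)/2$ whose samples of size $n$ are realizable with probability at least $\frac12e^{-d/4}\ge e^{-d}$. Therefore
\[
V(\mu)\le2n\rho_n(d)\,(1+4J/d).
\]
Corollary~\ref{cor:calculus} now yields $\gh(n)\lesssim n\rho_n(d)+d\lesssim n\rho_n(u)$.
\end{proof}

\section{Arbitrary Noise Levels}\label{sec:agnostic}
From now on $P$ is arbitrary. In particular, the Bayes classifier need not belong to $\F$. Let $R_m$ denote the empirical risk on $m$ observations. Define the \emph{optimism} of the minimal training error, and its worst case, by
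\[
b_m(P)=V(P)-\E\min_{f\in\F}R_m(f),\qquad\beta(n,\tau)=\max_{1\le m\le n}\ \sup_{P:\,V(P)\le\tau}m\,b_m(P).
\]
Equivalently, $b_m(P)=\E\sup_f\bigl[(R-R_m)(f)-(R(f)-V(P))\bigr]$. This is an offset process in the spirit of \cite{LRS15,ZH16}, in which the offset is exactly the excess risk.

\begin{theorem}\label{thm:agnostic}
For every $n$ there is a proper learner such that, for every distribution $P$,
\begin{equation}\label{eq:instance}
\E R(\hat f)-V(P)\lesssim\frac{d+\gh(n)}{n}+b_{\lceil n/128\rceil}(P).
\end{equation}
This learner is minimax optimal among proper learners for all $\tau\in[0,1]$ simultaneously: for $n\ge d$,
\begin{equation}\label{eq:minimax}
\M_n(\tau)\simeq\frac{d+\gh(n)+\beta(n,\tau)}{n}.
\end{equation}
\end{theorem}

Thus the best proper learner for $\F$ matches the unrestricted rate of \cite{MQZ26} at level $\tau$ exactly when $\gh(n)+\beta(n,\tau)\lesssim d+\sqrt{nd\tau}$.

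In the proof we use the Poisson version $B(\mu)=V(\mu)-\E V(\Pi_\mu)\ge0$ of the optimism. If $N$ is Poisson$(t)$, then $B(tP)=\E[Nb_N(P)]=t\,\E b_{N+1}(P)$. The sequence $b_m(P)$ lies in $[0,1]$. It is nonincreasing, because $R_{m+1}$ is the average of its leave-one-out versions. The bound $\Prob(N<t/2)\le e^{-t/8}$ and Markov's inequality therefore give
\begin{equation}\label{eq:depoisson}
B(tP)\le t\,b_{\lceil t/2\rceil}(P)+3,\qquad m\,b_m(P)\le4B(mP/2).
\end{equation}

For a sample $T=(z_1,\dots,z_N)$ let $\A(T)$ be the family of \emph{error patterns} $\{i:z_i\in A_f\}$, $f\in\F$. For $a\in\A(T)$ write $x_a=|a|-V(T)$, and put
\[
\omega(T)=\E_\sigma\max_{a\in\A(T)}\Bigl(\sum_{i\in a}\sigma_i-x_a\Bigr)\ge0.
\]
The maximum equals $V(T)-2V(T^-)$, where $T^-$ is the subsample on which $\sigma_i=-1$. Hence
\begin{equation}\label{eq:omega}
\E\,\omega(\Pi_\mu)=2B(\mu/2)-B(\mu).
\end{equation}

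We need two lemmas, both proved in the appendix. The first says that nearly optimal patterns have short approximate descriptions. The second says that they cannot overfit a small random subsample by much.

\begin{lemma}[Coding]\label{lem:code}
For every $T$ there are a distribution $\pi_T$ on $\A(T)$ and a map $a\mapsto\tilde a$ from $\A(T)$ to itself such that $|\tilde a|\le|a|$ and
\[
|a\triangle\tilde a|+\ln\frac1{\pi_T(\tilde a)}\lesssim\omega(T)+x_a+1.
\]
\end{lemma}

\begin{lemma}[Small subsamples]\label{lem:selector}
There is a universal constant $\theta_0\in(0,\frac13]$ with the following property. Let $Y$ keep each point of $T$ independently with probability $\theta_0$, and let
\[
\Delta=\max_{f\in\F}\Bigl(\theta_0T(A_f)-Y(A_f)-\bigl(T(A_f)-V(T)\bigr)\Bigr).
\]
Then $\E\max(\Delta,0)\le\omega(T)/6+2\sqrt{dV(T)}+d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:agnostic}, upper bound]
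Put $t=n/4$. The learner draws a Poisson$(2t)$ number and lets $S$ consist of that many observations $(X_i,Y_i)$. If the number exceeds $n$, it returns an arbitrary element of $\F$. This happens with probability at most $C/n$, so we may analyze the procedure as if $S=\Pi_{2tP}$ were always available.

Let $q$ be the law on the nonnegative integers such that $\frac12\delta_0+\frac12q$ is Poisson$(\frac14)$. Note that $q(0)=2e^{-1/4}-1\ge\frac12$. The learner proceeds as follows.
\begin{enumerate}
\item Compute an empirical risk minimizer $g$ on $S$. Then split $S$ into $S_1$ and $S_2$ by fair coins.
\item Let $a$ be the error pattern of $g$ on $S_1$. Take $\tilde a$ from Lemma~\ref{lem:code} applied to $S_1$, and put $D=a\triangle\tilde a$.
\item For each index $i$ of $S_1$ outside $D$, independently draw $N_i\sim q$ and create $N_i$ copies of $(X_i,g(X_i))$.
\item Order the copies at random and keep the first $n$, or all of them if there are fewer. Return the output $\hat f$ of the learner from Theorem~\ref{thm:upper} on this sample (a fixed element of $\F$ if it is empty).
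\end{enumerate}
We will show that $\hat f$ is close to $g$ on $S$, although it carries little information about $S_2$.

Let $\ell=|D|+\ln(1/\pi_{S_1}(\tilde a))$. Since $g$ does not depend on the split,
\begin{equation}\label{eq:halves}
\E S_1(A_g)=\E S_2(A_g)=\tfrac12\E V(S)\le tV(P).
\end{equation}
Hence $\E x_a\le B(tP)$, and Lemma~\ref{lem:code} together with \eqref{eq:omega} gives
\begin{equation}\label{eq:length}
\E\ell\lesssim B(tP/2)+1.
\end{equation}

\emph{Closeness to $g$.} Let $H$ be the number of points of $S$ at which $\hat f$ and $g$ disagree. Fix $S$ with $1\le|S|\le n$, and let $\E_0$ refer to the procedure in which $D$ is replaced by the empty set in step 3. After averaging over the split, this procedure gives every point of $S$ an independent Poisson$(\frac14)$ number of copies. Given their total number, the copies are therefore i.i.d.\ from the uniform distribution on $S$ relabeled by $g$, which is realizable. The total number is at least $|S|/8$ except with probability $e^{-|S|/32}$, and always $H\le|S|$. Integrating the tail bound of Theorem~\ref{thm:upper} and using the monotonicity of $\gh$, we obtain
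\[
\ln\E_0[e^{cH}\mid S]\lesssim d+\gh(n).
\]
Given $S$ and the split, the actual procedure is this one conditioned on $N_i=0$ for all $i\in D$. That event has probability at least $2^{-|D|}\ge e^{-\ell}$. Apply \eqref{eq:conditioning}, and then Jensen's inequality with respect to the split. As $\E|S|\Ind[|S|>n]\lesssim1$, we conclude that
\begin{equation}\label{eq:close}
\E H\lesssim d+\gh(n)+\E\ell.
\end{equation}

\emph{Generalization.} Consider the following experiment, which uses only $S_1$. Draw a pattern from $\pi_{S_1}$ and flip the labels of $S_1$ on it. Create $N_i\sim q$ copies of every point of $S_1$, and perform step 4. Let $\Lambda$ be the law of the output. Given $S_1$ and $S_2$, the actual procedure is this experiment conditioned on two events: the drawn pattern is $\tilde a$, and $N_i=0$ for all $i\in D$. Indeed, outside $D$ the labels defined by $\tilde a$ are those of $g$. The intersection of these events has probability at least $e^{-\ell}$.

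Let $S_2'$ be an independent copy of $\Pi_{tP}$, and let $U$ be the union of $S_2$ and $S_2'$ in random order. Put $\sigma_i=1$ for the points of $S_2'$ and $\sigma_i=-1$ for those of $S_2$. Given $S_1$ and $U$, these are independent Rademacher variables. With $\theta=1/32$ define
\[
G(f)=2\theta S_2'(A_f)-4\theta S_2(A_f)=\sum_{i:\,U_i\in A_f}3\theta\sigma_i-\theta U(A_f).
\]
By \eqref{eq:conditioning} we have $\E G(\hat f)\le\E\ell+\E\ln\E_{f\sim\Lambda}e^{G(f)}$.

Let $\eta_i$ be independent Bernoulli$(\theta)$ variables. Since $9\theta^2e^{3\theta}\le\theta(1-\theta)/e$, Lemma~\ref{lem:comparison}, applied conditionally on $S_1$ and $U$, allows us to replace $3\theta\sigma_i$ by $\theta-\eta_i$ in the last term. After this replacement $G(f)$ becomes $-Y(A_f)$, where $Y=(U_i:\eta_i=1)$ is a copy of $\Pi_{2\theta tP}$. Hence
\[
2\theta t\,\E R(\hat f)-4\theta\,\E S_2(A_{\hat f})\le\E\ell-\E V(Y)=\E\ell-2\theta tV(P)+B(2\theta tP).
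\]
By \eqref{eq:halves}, $\E S_2(A_{\hat f})\le tV(P)+\E H$. Therefore
\[
2\theta t\bigl(\E R(\hat f)-V(P)\bigr)\le4\theta\,\E H+\E\ell+B(2\theta tP).
\]
Since $2\theta t=n/64$, the bound \eqref{eq:instance} follows from \eqref{eq:length}, \eqref{eq:close} and \eqref{eq:depoisson}. It implies the upper bound in \eqref{eq:minimax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agnostic}, lower bound]
Consider a proper learner whose expected excess risk is at most $\mathcal E$ whenever the optimal risk is at most $\tau$. Put $k=n\tau$. By \eqref{eq:classical} and Theorem~\ref{thm:realizable},
\begin{equation}\label{eq:known}
\sqrt{dk}+d+\gh(n)\lesssim n\mathcal E.
\end{equation}
Fix $P$ with $V(P)\le\tau$, and let $B^*=\sup_{0<t\le n}B(tP)\le n$. By \eqref{eq:depoisson} it suffices to prove that $B^*\lesssim n\mathcal E$.

Let $0<t\le n$, $s=-\ln(1-\theta_0)\le\frac12$ and $W=4n/s\ge8n$. Fix $x_0\in\X$ and draw $T=\Pi_{tP}$. Create an independent Poisson$(s)$ number of copies of each point of $T$. Let $Y$ consist of the points that received at least one copy, and $U$ of the others. Thus $Y$ keeps each point with probability $\theta_0$. Draw also a Poisson number $N_0$ with mean $s\max(W-|T|,0)$. For $y=\pm1$, add $N_0$ copies of $(x_0,y)$ to the copies already created, and order them all at random. Let $\hat f_y$ be the output of the learner on the first $n$ of them, or a fixed element of $\F$ if there are fewer.

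Given $T$ with $|T|\le W$, the copies form a Poisson sample of intensity $4nP_{T,y}$, where
\[
P_{T,y}=\frac1W\bigl(T+(W-|T|)\delta_{(x_0,y)}\bigr).
\]
Let $\Omega$ be the event that $|T|\le W$, $V(T)\le\tau W$, and there are at least $n$ copies. There is $f\in\F$ with $tR(f)\le k+1$, and $V(T)\le T(A_f)$. Since $k\le n$, Poisson tail bounds give $\Prob(\Omega^c)\lesssim e^{-k}$.

Let $y(T)$ be the value at $x_0$ of an empirical risk minimizer on $T$. Put $\hat f=\hat f_{y(T)}$ and $\hat x=T(A_{\hat f})-V(T)\ge0$. On $\Omega$ we have $V(P_{T,y(T)})\le V(T)/W\le\tau$, so the guarantee of the learner yields
\begin{equation}\label{eq:guarantee}
\E[\hat x\Ind_\Omega]\le W\mathcal E.
\end{equation}

We estimate $U(A_{\hat f})$ in two ways. The pair $(\hat f_1,\hat f_{-1})$ depends on $U$ only through $|U|$. Given this pair and $|U|$, each $U(A_{\hat f_y})$ is binomial with $|U|$ trials and success probability at least $V(P)$. The expected positive part of $|U|V(P)-U(A_{\hat f_y})$ is thus at most $\sqrt k$ for each $y$. Moreover, the Cauchy--Schwarz inequality gives $V(P)\E[|U|\Ind_{\Omega^c}]\lesssim(k+1)e^{-k/2}\lesssim1$. Consequently,
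\[
\E[U(A_{\hat f})\Ind_\Omega]\ge(1-\theta_0)tV(P)-2\sqrt k-C.
\]
On the other hand, with $\Delta$ from Lemma~\ref{lem:selector},
\[
U(A_{\hat f})=(1-\theta_0)T(A_{\hat f})+\bigl(\theta_0T(A_{\hat f})-Y(A_{\hat f})\bigr)\le(1-\theta_0)V(T)+2\hat x+\Delta.
\]
Combine these two estimates with \eqref{eq:guarantee}, Lemma~\ref{lem:selector}, \eqref{eq:omega} and $\E V(T)\le k$. We obtain
\[
\tfrac23B(tP)\le2W\mathcal E+\tfrac13B(tP/2)+C\bigl(\sqrt{dk}+d\bigr).
\]
Taking the supremum over $t$ gives $\frac13B^*\le2W\mathcal E+C(\sqrt{dk}+d)$. Since $W\lesssim n$, the claim follows from \eqref{eq:known}.
\end{proof}

\section{Estimation of the Hollow Fixed Point for Specific Classes}\label{sec:examples}
Write $p_Q(z)=Q\{f:z\in A_f\}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int p_Q^2\,d\mu\le J(\mu,Q).
\end{equation}
Together with Corollary~\ref{cor:calculus}, this often suffices for upper bounds. Our example has an explicit rate at all sample sizes.

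\begin{proposition}\label{prop:blocks}
Let $1\le j\le d$ and $k\ge4$. Let $\X$ consist of $j$ blocks of $k$ points each, and of $d-j$ further points. Let $\F$ consist of all classifiers that take the value $1$ at exactly one point of each block. Then
\[
d+\gh(n)\simeq d+\min\Bigl(\frac nk,\ j\log k\Bigr).
\]
\end{proposition}
\begin{proof}
For the lower bound, put mass $w=\min(n/(jk),\ln(k/2))$ on $(x,-1)$ for every $x$ in the blocks. Let $Q$ be uniform on $\F$. Then $V(\mu)=jw$ and
\[
J(\mu,Q)=j\ln\Bigl(1+\frac{e^w-1}{k}\Bigr)\le\frac{jwe^w}{k}\le\frac{jw}2.
\]

For the upper bound, the diagonal terms of the energy give $e^{J(\mu,Q)}\ge e^{V(\mu)}/|\F|$. Hence $\gh(n)\le2\ln|\F|\lesssim d+j\log k$. Next, given $\mu$ and $Q$, build a classifier $h\in\F$ as follows. Outside the blocks, follow the majority vote of $Q$. In each block, select a point that $Q$ selects with probability at least $1/2$. If there is no such point, select a point $x$ of the block that minimizes $\mu\{(x,-1)\}$. The pairs $(x,-1)$ chosen in the latter way have total mass at most $n/k$. All other points of $A_h$ satisfy $p_Q\ge1/2$. By \eqref{eq:jensen} we get $V(\mu)\le n/k+4J(\mu,Q)$, and Corollary~\ref{cor:calculus} gives $\gh(n)\lesssim d+n/k$.
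\end{proof}

All these classes have VC dimension $d$ and dual Helly number $k$, the latter being the largest size of a minimal unrealizable sample. For large $n$ their proper rates range from $(d+\log k)/n$ to $d\log k/n$. So these two parameters do not determine the rate.

The example also separates $\gh$ from the local empirical entropy. The upper bound of \cite{ZH16} for ERM and Theorem~\ref{thm:realizable} show that $\gh(n)\lesssim\gamma^{\mathrm{loc}}_{1,1}(n)$ for every class and $n>d$. For $d=j=1$ and $k=n$ we have $\gh(n)\lesssim1$, whereas $\gamma^{\mathrm{loc}}_{1,1}(n)\simeq\log n$ by the star number estimates of \cite{ZH16}.

\section{Discussion and Open Problems}\label{sec:discussion}
Goldreich, Goldwasser, and Ron \cite{GGR98} observed that a proper learner yields a property tester. Theorem~\ref{thm:refutation} is a converse for the consistency test on random examples: testing with failure probability $e^{-d}$ is as hard as proper learning. Vadhan \cite{Vadhan17} and Kothari and Livni \cite{KL18} proved equivalences between learning and refutation of a different kind. Their results are computational, concern improper learning, and refute random labels.

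Exponential moments of overlaps are a standard tool for lower bounds in detection problems; see Addario-Berry, Broutin, Devroye, and Lugosi \cite{ABDL10}. Here their convexity makes them a tool for upper bounds as well. Lemma~\ref{lem:hard} generalizes the hidden-subset arguments of \cite{DS14,BHMZ20}, and the idea of projecting an ensemble back onto the class comes from \cite{BHMZ20}.

The optimism $b_m(P)$ is the expected empirical excess risk, which appears in the study of minimal penalties \cite{BM07,BoM11}. Shalev-Shwartz, Shamir, Srebro, and Sridharan \cite{SSSS10} proved that learnability forces it to vanish, with a polynomial loss in the rate. Theorem~\ref{thm:agnostic} shows that, for proper classification and up to the realizable term, the relation holds in both directions with no loss. Running a realizable learner on relabeled data is a known route to agnostic learning \cite{HKLM22}. In our version the coding lemma and the comparison lemma remove the union bound over labelings.

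Several questions remain open.
\begin{enumerate}
\item Theorem~\ref{thm:agnostic} is proved in expectation only. We expect the deviation bound to require just the additional terms $\sqrt{\tau\log(1/\delta)/n}+\log(1/\delta)/n$.
\item The output of our learner need not fit the training sample. What replaces $\gh$ for the best learner that does, that is, for the best ERM?
\item Our learners are randomized, and Lemma~\ref{lem:projection} solves a very large game. It would be interesting to attain the same rates deterministically, or with polynomially many calls to an ERM oracle.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{ABDL10} L. Addario-Berry, N. Broutin, L. Devroye, G. Lugosi. On combinatorial testing problems. \emph{Ann. Statist.} 38, 2010.
\bibitem{AHLZ24} I. Aden-Ali, M. M. H{\o}gsgaard, K. G. Larsen, N. Zhivotovskiy. Majority-of-three: the simplest optimal learner? \emph{COLT}, 2024.
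\bibitem{Assouad83} P. Assouad. Densit\'e et dimension. \emph{Ann. Inst. Fourier} 33, 1983.
\bibitem{BM07} L. Birg\'e, P. Massart. Minimal penalties for Gaussian model selection. \emph{Probab. Theory Related Fields} 138, 2007.
\bibitem{BEHW89} A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} 36, 1989.
\bibitem{BoM11} S. Boucheron, P. Massart. A high-dimensional Wilks phenomenon. \emph{Probab. Theory Related Fields} 150, 2011.
\bibitem{BHMZ20} O. Bousquet, S. Hanneke, S. Moran, N. Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. \emph{COLT}, 2020.
\bibitem{Chatterjee05} S. Chatterjee. A simple invariance theorem. Preprint, 2005.
\bibitem{DS14} A. Daniely, S. Shalev-Shwartz. Optimal learners for multiclass problems. \emph{COLT}, 2014.
\bibitem{DGL96} L. Devroye, L. Gy\"orfi, G. Lugosi. \emph{A Probabilistic Theory of Pattern Recognition}. Springer, 1996.
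\bibitem{EHKV89} A. Ehrenfeucht, D. Haussler, M. Kearns, L. Valiant. A general lower bound on the number of examples needed for learning. \emph{Inform. and Comput.} 82, 1989.
\bibitem{GGR98} O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.
\bibitem{Hanneke16} S. Hanneke. The optimal sample complexity of PAC learning. \emph{JMLR} 17, 2016.
\bibitem{HLZ24} S. Hanneke, K. G. Larsen, N. Zhivotovskiy. Revisiting agnostic PAC learning. \emph{FOCS}, 2024.
\bibitem{HKLM22} M. Hopkins, D. Kane, S. Lovett, G. Mahajan. Realizable learning is all you need. \emph{COLT}, 2022.
\bibitem{KL18} P. Kothari, R. Livni. Improper learning by refuting. \emph{ITCS}, 2018.
\bibitem{Larsen23} K. G. Larsen. Bagging is an optimal PAC learner. \emph{COLT}, 2023.
\bibitem{LRS15} T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
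\bibitem{MQZ26} M. E. Mathiasen, J. Qian, N. Zhivotovskiy. An optimal agnostic PAC algorithm. arXiv:2608.06363, 2026.
\bibitem{MY16} S. Moran, A. Yehudayoff. Sample compression schemes for VC classes. \emph{J. ACM} 63, 2016.
\bibitem{RZ26} D. Rawal, N. Zhivotovskiy. Majority-of-three is optimal. arXiv:2606.13614, 2026.
\bibitem{SSSS10} S. Shalev-Shwartz, O. Shamir, N. Srebro, K. Sridharan. Learnability, stability and uniform convergence. \emph{JMLR} 11, 2010.
\bibitem{Simon15} H. U. Simon. An almost optimal PAC algorithm. \emph{COLT}, 2015.
\bibitem{Talagrand14} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem{Vadhan17} S. Vadhan. On learning vs.\ refutation. \emph{COLT}, 2017.
\bibitem{VC71} V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.
\bibitem{ZH16} N. Zhivotovskiy, S. Hanneke. Localization of VC classes: beyond local Rademacher complexities. arXiv:1606.00922, 2016.
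\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Let $r=\frac1K\sum_jR(h_j)$, and let $S',S''$ be the two halves of the sample. Draw $g_1,g_2,\dots$ independently and uniformly from the list $h_1,\dots,h_K$. Let $h=g_j$, where $j$ minimizes $S'(A_{g_j})+j$. Denote by $j^*$ the first index with $R(g_{j^*})\le2r$. For $u>0$, each of the following holds with probability at least $1-e^{-u}$:
\[
\tfrac m2R(g_j)\le S'(A_{g_j})+j+u\ \text{ for all }j,\qquad j^*\le1+2u,\qquad S'(A_{g_{j^*}})\le4mr+u.
\]
The first follows from $\E\exp(\frac m2R(g_j)-S'(A_{g_j}))\le1$ and a union bound. The second holds because each draw has risk at most $2r$ with probability at least $1/2$. The third is the Chernoff bound. When all three hold, $\frac m2R(h)\le4mr+1+4u$.

It remains to move from $\bar\F$ to $\F$. Choose $f_1,f_2,\ldots\in\F$ converging to $h$ pointwise. Let $\nu(x)$ be the largest $i$ with $f_i(x)\ne h(x)$, or $0$ if there is none. The procedure returns $f_I$, where $I=1+\max_{(x,y)\in S''}\nu(x)$. This classifier agrees with $h$ outside $\{\nu\ge I\}$. For $u<m$, let $i_0$ be the largest integer with $P(\nu\ge i_0)>u/m$. If $P(\nu\ge I)>u/m$, then $I\le i_0$, and so $S''$ misses $\{\nu\ge i_0\}$. This has probability at most $e^{-u}$. Hence $R(f_I)\le R(h)+u/m$ with probability at least $1-e^{-u}$, a bound that is trivial for $u\ge m$. Take $u=\ln(4/\delta)$.
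\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Write $\omega=\omega(T)$. For an integer $x\ge0$ let $\A_x=\{a\in\A(T):x_a\le x\}$. Then $\E\max_{a\in\A_x}\sum_{i\in a}\sigma_i\le\omega+x$. Put $D_x=2L(\omega+x+1)$, and let $\mathcal N_x$ be a maximal subfamily of $\A_x$ with pairwise distances at least $D_x$. Since $D_x/L>\omega+x$, Theorem~\ref{thm:sudakov} gives $\sqrt{D_x\ln|\mathcal N_x|}\le L(\omega+x)$. Thus $\ln|\mathcal N_x|\le L(\omega+x)/2$.

Let $\pi_T$ be the mixture of the uniform distributions on the families $\mathcal N_x$, with weights $2^{-x-1}$. Let $\tilde a$ be an element of $\mathcal N_{x_a}$ nearest to $a$. Then $|\tilde a|\le|a|$, maximality gives $|a\triangle\tilde a|\le D_{x_a}$, and $\pi_T(\tilde a)\ge2^{-x_a-1}/|\mathcal N_{x_a}|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selector}]
Write $V=V(T)$ and $\omega=\omega(T)$. Let $\alpha\ge1$ be a constant to be chosen, and put $\theta_0=\alpha^{-2}e^{-\alpha-1}$. Let $\eta_i$ be the indicator that $Y$ keeps the $i$th point, so that
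\[
\Delta=\max_{a\in\A(T)}\Bigl(\sum_{i\in a}(\theta_0-\eta_i)-x_a\Bigr).
\]

Define a distribution $w$ on pairs $(p,p')$ as follows. Draw $p\sim\pi_T$, and then draw $p'$ uniformly from the traces $\{a\cap p:a\in\A(T)\}$. By Sauer's lemma there are at most $\exp(2\sqrt{d|p|})$ such traces. Put
\[
\Gamma=\ln\sum_{p,p'}w(p,p')\exp\Bigl(\alpha\sum_{i\in p'}(\theta_0-\eta_i)-x_p-|p\setminus p'|\Bigr).
\]
Since $\alpha^2\theta_0e^\alpha=1/e$, Lemma~\ref{lem:comparison} allows us to replace $\alpha(\theta_0-\eta_i)$ by $\sigma_i$. As $\sum_{i\in p'}\sigma_i-|p\setminus p'|\le\sum_{i\in p}\sigma_i$, we get $\E\Gamma\le\omega$.

For $a\in\A(T)$ keep only the term $(p,p')=(\tilde a,a\cap\tilde a)$ in $\Gamma$. Using $\alpha\theta_0\le1$ on $a\setminus\tilde a$, and $|\tilde a|\le V+x_a$, we obtain
\begin{align*}
\alpha\sum_{i\in a}(\theta_0-\eta_i)&\le\Gamma+x_a+|a\triangle\tilde a|+\ln\frac1{\pi_T(\tilde a)}+2\sqrt{d(V+x_a)}\\
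&\le\Gamma+C_1\bigl(\omega+x_a+\sqrt{dV}+d\bigr).
\end{align*}
By Lemma~\ref{lem:code}, the constant $C_1$ is universal and does not depend on $\alpha$. Choose $\alpha=6(1+C_1)$. Then $\E\Delta\le\omega/6+\sqrt{dV}+d$. Finally, a pattern with $x_a=0$ shows that $\Delta$ is bounded below by a centered variable of variance at most $V$. Hence $\E\max(\Delta,0)\le\E\Delta+\sqrt V$.
\end{proof}

\end{document}
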